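\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\DeclareMathOperator{\seg}{Seg}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{define}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

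\begin{document}

\title{Interpolation and Syzygies of Fat Point Schemes beyond Segre's Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Segre's bound, Hermite interpolation in projective space is always solvable if no linear subspace carries too much multiplicity. It is shown that, for an arbitrary fat point scheme in characteristic zero and in every degree, the space of obstructions is obtained by gluing the obstruction spaces of the subspaces that do carry too much. The same is true for every globally generated irreducible homogeneous vector bundle, and for the minimal syzygies at every step of the free resolution. Over any field, one obtains sharp Segre bounds for these bundles and for the degrees of all syzygies. Both the theorem of Nagel and Trok and Green's theorem on the syzygies of $2n+1-p$ points are special cases.
\end{abstract}

\maketitle

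\section{Introduction}

Let $P_1,\ldots,P_s$ be distinct points of the projective space $\PP^n$ over a field $K$, and let $m_1,\ldots,m_s$ be positive integers. The fat point scheme $X = \sum m_i P_i$ is defined by the ideal $I_X = \bigcap I_{P_i}^{m_i}$ of $R = K[x_0,\ldots,x_n]$. Hermite interpolation asks for a form of degree $d$ whose Taylor expansion at each $P_i$ is prescribed up to order $m_i - 1$. The obstructions to finding such a form constitute the space $H^1(\Ic_X(d))$. Its dimension determines the Hilbert function of $X$, and the least $d \ge 0$ for which it vanishes is the \emph{regularity index} $r(X)$. For a linear subspace $L \subseteq \PP^n$, put
\[
X_L = \sum_{P_i \in L} m_i P_i \subset \PP^n \quad \text{ and } \quad w_L = \sum_{P_i \in L} m_i .
\]
The number $w_L$ is the \emph{weight} of $L$. Extending results of Segre \cite{S} and of Catalisano, Trung, and Valla \cite{CTV}, Nagel and Trok \cite{NT} proved the conjecture of Trung, Fatabbi, and Lorenzini that
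\[
r(X) \le \seg X := \max \left\{ \left\lceil \frac{w_L - 1}{\dim L} \right\rceil \;\Big|\; \dim L \ge 1 \right\}.
\]
In other words, there are no obstructions in degree $d$ if $w_L \le d \cdot \dim L + 1$ for all these $L$.

Two questions remain. What are the obstructions if some of the inequalities fail? What do the weights say about the equations of $X$ and their syzygies? Answers have been known under restrictions on the position or the multiplicities of the points:
\begin{itemize}
\item for general points with $\sum m_i \le nd$, the obstructions come from linear subspaces \cite{BDP};
\item if $X$ is reduced and in linearly general position, then $I_X$ is generated in degrees at most $d$ if $s \le nd$ and $d \ge 2$ \cite{T}, and $X$ has Property $N_p$ if $s \le 2n+1-p$ \cite{GL}; \; and
\item if any reduced set of $2n+1-p$ points fails $N_p$, then this is caused by at least $2 \dim L + 2 - p$ points in a subspace $L$. This was conjectured by Green and Lazarsfeld, and Green \cite{G} deduced it from his linear syzygy theorem.
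\end{itemize}

We treat both questions for arbitrary fat point schemes, as instances of one problem on vector bundles. Let $\Qc = T_{\PP^n}(-1)$ be the universal quotient bundle. For a partition $\lambda = (\lambda_1 \ge \cdots \ge \lambda_n \ge 0)$, let $\Ec_\lambda = S_\lambda \Qc$ be the corresponding Schur functor. In characteristic zero these are all the globally generated irreducible homogeneous bundles on $\PP^n$, and $\Ec_{(d,\ldots,d)} = \Oc(d)$. Call a subspace $L$ of dimension $\ell \ge 0$ \emph{overweight} if
\[
w_L > 1 + \lambda_n + \lambda_{n-1} + \cdots + \lambda_{n-\ell+1}.
\]
Let $L_1,\ldots,L_q$ be the overweight subspaces that are spanned by points of $X$. Our main result (see Theorem~\ref{thm:glue}) says that, in characteristic zero, the sequence
\begin{equation}
\label{eq:main}
0 \to H^1(\Ic_X \otimes \Ec_\lambda) \to \bigoplus_{a} H^1(\Ic_{X_{L_a}} \otimes \Ec_\lambda) \to \bigoplus_{a<b} H^1(\Ic_{X_{L_a \cap L_b}} \otimes \Ec_\lambda)
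\end{equation}
is exact for every $X$ and every $\lambda$. Thus, an interpolation problem is solvable as soon as it is solvable at the points of each overweight subspace separately, and these subspaces determine the Hilbert function. The minimal syzygies obey the same rule (see Theorem~\ref{thm:glue syz}). The sequence gives no information if the span of $X$ is itself overweight, and the threshold in the definition cannot be raised (see Remark~\ref{rem:threshold}).

Over any field, we show that $X$ imposes independent conditions on $\Ec_\lambda$ if no subspace of positive dimension is overweight (see Theorem~\ref{thm:segre}). As a consequence, the largest degree $t_p(X)$ of a minimal $p$-th syzygy of $R/I_X$ satisfies
\begin{equation}
\label{eq:segp}
t_p(X) \le p - 1 + \seg_p X, \quad \text{where } \; \seg_p X := \max_{\dim L \ge 1} \left\lceil \frac{w_L - 1 + \min\{p, \dim L\}}{\dim L} \right\rceil
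\end{equation}
(see Theorem~\ref{thm:syz}). Segre's bound is the case $p = n$, and the case $p=1$ bounds the degrees of the equations of $X$. The estimate is sharp for every $p$.

The arguments use neither matroid partitions nor residual schemes. A linear form on the space of lines in a vector space $V$ is an element of $\ext^n V$, so a form of degree $d$ can be viewed as a tensor of order $nd$. Multiplicity conditions then become membership in powers of ideals generated by linear forms. For such ideals, Conca and Herzog \cite{CH} and Derksen and Sidman \cite{DS} identified $\sum m_i$ as the critical degree. Segre's inequality is the comparison of this number with $nd$.

The paper is arranged as follows. Section 2 provides the results on ideals of linear forms, and Section 3 translates orders of vanishing into this language. Segre's bound for homogeneous bundles is derived in Section 4, and Sequence~\eqref{eq:main} in Section 5. Both are proved on all Grassmannians, which requires no additional effort. Section 6 is devoted to syzygies.


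\section{Ideals Generated by Linear Forms}

This section contains the algebra behind our results. Since the statements about fat points are not affected by extending the ground field, we assume in all proofs that $K$ is infinite.

Let $F_1,\ldots,F_s$ be subspaces of a finite-dimensional vector space $W$. They may coincide or be zero. For a subset $S$ of $[s] = \{1,\ldots,s\}$, put $F_S = \sum_{i \in S} F_i$. We write $I_i$ and $I_S$ for the ideals generated by $F_i$ and $F_S$, either in the exterior algebra or in the symmetric algebra of $W$. If a basis of $W$ contains a basis of $F_S$, then $I_S^a$ is spanned by the monomials with at least $a$ factors in $F_S$.

For polynomial rings, the following identity is due to Conca and Herzog \cite[Lemma 3.2]{CH}. Gandini \cite{Ga} transferred their regularity results to exterior algebras in characteristic zero. We give a direct argument.

\begin{lemma}
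\label{lem:product}
In the exterior algebra $\ext W$ one has
\[
I_1 I_2 \cdots I_s = \bigcap_{\emptyset \neq S \subseteq [s]} I_S^{|S|}.
\]
\end{lemma}

\begin{proof}
The product is contained in the intersection. For the converse, use induction on $\dim W$. If $s = 0$, both sides are the whole algebra, and if $F_s = 0$, both are zero. Otherwise, choose $0 \neq x \in F_s$ outside of all subspaces $F_S$ that do not contain $F_s$.

Let $f$ be in the intersection. By the induction hypothesis for $W/Kx$, it lies in the product modulo $x$. After subtracting an element of the product, we may thus assume $f = x \wedge g$. Note that $f$ determines $g$ modulo $x$.

We claim that $g \in I_S^{|S|}$ modulo $x$, for each non-empty $S \subseteq [s-1]$. Choose a basis of $W$ that contains $x$ and a basis of $F_S$, and delete from $g$ all monomials involving $x$. If $x \notin F_S$, then $f \in I_S^{|S|}$ gives $g \in I_S^{|S|}$. If $x \in F_S$, then $F_S = F_{S \cup \{s\}}$ by the choice of $x$. Hence $f \in I_S^{|S|+1}$, and again $g \in I_S^{|S|}$.

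Applying the induction hypothesis once more, we get $g \in I_1 \cdots I_{s-1}$ modulo $x$. Since $x \in I_s$ and $x \wedge x = 0$, it follows that $f \in I_1 \cdots I_s$.
\end{proof}

In the remainder of this section we work in the polynomial ring $B = \Sym W$, with homogeneous maximal ideal $\fm$. Fix positive integers $m_1,\ldots,m_s$ with sum $w$, and consider the graded modules
\[
C_S = \coker \Big( B \to \bigoplus_{i \in S} B/I_i^{m_i} \Big) \quad \text{ and } \quad C = C_{[s]}.
\]
If $S' \subseteq S$, then projection induces a \emph{restriction} map $C_S \to C_{S'}$. Observe that $C_S$ is obtained from a module over $\Sym F_S$ by adjoining variables. In particular,
\begin{equation}
\label{eq:nzd}
\text{every element of } W \setminus F_S \text{ is a non-zerodivisor on } C_S.
\end{equation}

The next result is a variant of a theorem of Derksen and Sidman \cite{DS}, and its proof uses their approximation technique. The zero module has regularity $-\infty$.

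\begin{lemma}
\label{lem:reg}
One has $\reg C \le w-2$.
\end{lemma}

\begin{proof}
We use induction on $\dim W + w$. If $s \le 1$, then $C = 0$. So let $w \ge s \ge 2$. If $W = 0$, then $C$ is concentrated in degree zero, and we are done. Otherwise, choose $0 \ne x \in W$ that is a non-zerodivisor on $C/H^0_\fm(C)$. By \cite[Proposition 20.20]{E},
\[
\reg C = \max \{ \reg H^0_\fm(C), \; \reg C/xC \}.
\]
The module $C/xC$ is the analogue of $C$ for the images of the $F_i$ in $W/Kx$. Hence $\reg C/xC \le w-2$. It remains to show that every $c \in H^0_\fm(C)$ of degree $j \ge w-1$ is zero. By \eqref{eq:nzd}, we may assume $F_{[s]} = W$.

The image of $c$ in $H^0_\fm(C/xC)$ vanishes. Thus $c = x c'$ with $\deg c' = j-1$, and $c' \in H^0_\fm(C)$ by the choice of $x$. Fix $i$, and let $C'$ be the module obtained by lowering $m_i$ by one, where the index $i$ is omitted if $m_i = 1$. By induction, $\reg C' \le w-3 < j-1$. So $c'$ is in the kernel of the natural map $C \to C'$. This kernel is the image of $I_i^{m_i-1}/I_i^{m_i}$, which gives $I_i c' = 0$. Since this is true for all $i$ and $F_{[s]} = W$, we conclude that $c = x c' = 0$.
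\end{proof}

Call a subset $S \subseteq [s]$ \emph{closed} if it contains every $i$ with $F_i \subseteq F_S$. Intersections of closed sets are closed. We write $\varprojlim C_S$ for the space of families $(c_S)$, indexed by the closed sets $S \neq [s]$, such that $c_S \in C_S$ restricts to $c_{S'}$ whenever $S' \subseteq S$.

\begin{proposition}
\label{prop:limit}
Assume $F_{[s]} = W \neq 0$. Then the restriction map $C \to \varprojlim C_S$ is bijective in each degree $j \ge w-1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:reg}, the modules $H^0_\fm(C)$ and $H^1_\fm(C)$ vanish in degree $j$. Hence
\[
[C]_j = H^0(\Proj B, \widetilde{C}(j)).
\]
For a closed set $S \neq [s]$, let $Y_S \subseteq \Proj B$ be the complement of the union of the subspaces defined by the ideals $I_i$ with $i \notin S$. A point $\mathfrak{p}$ of $\Proj B$ lies in $Y_S$ for $S = \{i \mid I_i \subseteq \mathfrak{p}\}$. This set is closed, and it is not $[s]$ because $F_{[s]} = W$. Thus, the sets $Y_S$ form an open cover. Moreover, $Y_S \cap Y_{S'} = Y_{S \cap S'}$, and $\widetilde{C} \to \widetilde{C_S}$ is an isomorphism on $Y_S$. This proves injectivity. It also shows that, for each $(c_S) \in \varprojlim C_S$ of degree $j$, there is some $c \in [C]_j$ whose image in $C_S$ agrees with $c_S$ on $Y_S$, for all $S$.

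Fix $S$ and choose $y_i \in F_i \setminus F_S$ for each $i \notin S$. The non-vanishing locus of $y = \prod y_i$ is contained in $Y_S$. So the difference of $c_S$ and the image of $c$ is annihilated by a power of $y$. By \eqref{eq:nzd}, it is zero.
\end{proof}


\section{Sections as Tensors}

We now turn to geometry and fix the notation for the next three sections. For Schur functors and the Borel-Weil-Bott theorem we refer to \cite{W}.

Let $k, n \ge 1$, let $V$ be a vector space of dimension $k+n$, and let $G = \Gr(k,V)$ be the Grassmannian of $k$-dimensional subspaces. Denote by $U_P \subset V$ the subspace corresponding to a point $P$. The universal quotient bundle $\Qc$ has rank $n$ and fiber $V/U_P$ at $P$, and $\det \Qc = \Oc(1)$.

\begin{define}
(i) A \emph{flat} of $G$ is a subvariety $L = \Gr(k,U)$, where $U \subseteq V$ is a subspace of dimension at least $k$. We put $\ell(L) = \dim U - k$. If $k = 1$, then $G = \PP^n$, the flats are the linear subspaces, and $\ell(L) = \dim L$.

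(ii) For a partition $\lambda = (\lambda_1 \ge \cdots \ge \lambda_n \ge 0)$ and $0 \le \ell \le n$, let
\[
b_\lambda(\ell) = \lambda_n + \lambda_{n-1} + \cdots + \lambda_{n-\ell+1}
\]
be the sum of its $\ell$ smallest parts.

(iii) A fat point scheme $X = \sum_{i=1}^s m_i P_i \subset G$ is defined by the $m_i$-th powers of the maximal ideals of distinct $K$-rational points $P_i$. For a flat $L$, define $X_L$ and $w_L$ as in the introduction. We say that $L$ is \emph{overweight} for $\lambda$ if $w_L > b_\lambda(\ell(L)) + 1$.
\end{define}

For $S \subseteq [s]$, we write $X_S = \sum_{i \in S} m_i P_i$, \ $w_S = \sum_{i \in S} m_i$, and $U_S = \sum_{i \in S} U_i$, where $U_i = U_{P_i}$. The flats $\Gr(k,U_S)$ with $S \neq \emptyset$ are said to be \emph{spanned by points of $X$}.

Let $c_1 \ge \cdots \ge c_t$ be the column lengths of $\lambda$, and let $D = |\lambda|$ be their sum. Our convention is that $\Ec_\lambda = S_\lambda \Qc$ is a quotient of $\ext^{c_1} \Qc \otimes \cdots \otimes \ext^{c_t} \Qc$. Thus, every element of
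\[
T = \ext^{c_1} V \otimes \cdots \otimes \ext^{c_t} V
\]
gives a section of $\Ec_\lambda$, and these sections generate $\Ec_\lambda$. For a subspace $U \subseteq V$, let $T_U^a \subseteq T$ be the span of the products of $D$ vectors, of which at least $a$ are in $U$. A decomposition $V = U \oplus V'$ grades $T$ by the number of factors in $U$. We refer to this number as the \emph{$U$-degree}. Then $T_U^a$ is the sum of the components of $U$-degree at least $a$.

\begin{lemma}
\label{lem:tensor}
Let $P$ be a point of $G$.
\begin{itemize}
\item[(a)] If $\dim U = k + \ell$, then $T = T_U^{b_\lambda(\ell)}$.
\item[(b)] The section given by an element of $T_{U_P}^a$ vanishes at $P$ to order at least $a$.
\item[(c)] If $m \le \lambda_n + 1$, then the map $T \to H^0(\Ec_\lambda|_{mP})$ is surjective.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Since $\dim V' = n - \ell$, a non-zero wedge product of $c_j$ vectors of $U \cup V'$ has at least $\max\{0, c_j - (n-\ell)\}$ factors in $U$. The sum of these numbers counts the boxes of $\lambda$ below row $n - \ell$.

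(b) Each vector of $U_P$ gives a section of $\Qc$ that vanishes at $P$, and the product $\Qc^{\otimes D} \to \Ec_\lambda$ is $\Oc_G$-linear.

(c) It suffices to treat $\bigotimes_j \ext^{c_j} \Qc$ in place of its quotient $\Ec_\lambda$. The first $\lambda_n$ factors are equal to $\Oc(1)$, and $\ext^n V$ is the space of linear forms in the Pl\"ucker embedding. Products of $\lambda_n$ linear forms span all jets of order at most $\lambda_n$ at $P$. The remaining factors of $T$ generate the remaining factors of the bundle, and the claim follows.
\end{proof}

In characteristic zero, part (b) has a converse. Regard $T$ as a subspace of $V^{\otimes D}$. Let $e$ be the idempotent multiple of the Young symmetrizer that first symmetrizes the rows and then antisymmetrizes the columns of $\lambda$. Then $\Ec_\lambda = e \, \Qc^{\otimes D}$ and
\[
N := e \, V^{\otimes D} = S_\lambda V \subseteq T.
\]
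By the Borel-Weil-Bott theorem, the natural map $N \to H^0(\Ec_\lambda)$ is bijective and $H^1(\Ec_\lambda) = 0$.

\begin{lemma}
\label{lem:order}
Assume $K$ has characteristic zero. A section $\sigma \in N$ vanishes at $P$ to order at least $m$ if and only if $\sigma \in T_{U_P}^m$.
\end{lemma}

\begin{proof}
Write $V = U_P \oplus V'$ and $\sigma = \sum \sigma_a$, where $\sigma_a$ has $U_P$-degree $a$. Since $e$ preserves this grading, each $\sigma_a$ is in $N$. For $A \in \Hom(U_P, V')$, define $\pi_A : V \to V'$ by $\pi_A(u + v') = Au + v'$. The map $A \mapsto \ker \pi_A$ is an affine chart of $G$ centered at $P$, on which $\pi_A$ trivializes $\Qc$. There the section $\sigma_a$ is the polynomial map $A \mapsto \pi_A^{\otimes D}(\sigma_a)$, which is homogeneous of degree $a$. It vanishes identically only if $\sigma_a = 0$ because $N \to H^0(\Ec_\lambda)$ is injective. Hence the order of $\sigma$ at $P$ is the least $a$ with $\sigma_a \neq 0$.
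\end{proof}


\section{Segre's Bound for Homogeneous Bundles}

In this section $K$ is any field. We say that $X$ \emph{imposes independent conditions} on a bundle $\Ec$ if the map $H^0(\Ec) \to H^0(\Ec|_X)$ is surjective.

\begin{theorem}
\label{thm:segre}
Let $X \subset G$ be a fat point scheme. If $w_L \le b_\lambda(\ell(L)) + 1$ for every flat $L$ with $\ell(L) \ge 1$, then $X$ imposes independent conditions on $\Ec_\lambda$.
\end{theorem}

\begin{proof}
Applying the assumption to a flat through $P_i$ with $\ell(L) = 1$, we get $m_i \le \lambda_n + 1$. By Lemma~\ref{lem:tensor}(b) and (c), it is therefore enough to show that $T \to \bigoplus_i T/T_{U_i}^{m_i}$ is surjective.

Put $W = V^{\oplus t}$ and $F_i = U_i^{\oplus t}$. The algebra $\ext W$ and its ideals $I_i$ are $\Z^t$-graded, $T$ is the component of degree $(c_1,\ldots,c_t)$, and $T_{U_S}^a = T \cap I_S^a$. The assumption and Lemma~\ref{lem:tensor}(a) give
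\begin{equation}
\label{eq:contained}
T \subseteq I_S^{w_S - 1} \quad \text{ whenever } |S| \ge 2.
\end{equation}
Set $J = \prod_{i \ge 2} I_i^{m_i}$. By symmetry, we only need to prove $T = T_{U_1}^{m_1} + (T \cap J)$. This follows once we have shown
\begin{equation}
\label{eq:step}
T_{U_1}^a \subseteq T_{U_1}^{a+1} + (T \cap J) \quad \text{ for } 0 \le a \le m_1 - 1.
\end{equation}

Write $V = U_1 \oplus V'$, and let $\pi : W \to W' = (V')^{\oplus t}$ be the projection with kernel $F_1$. Modulo $T_{U_1}^{a+1}$, the space $T_{U_1}^a$ is spanned by elements $y \wedge f$ of $T$, where $y \ne 0$ is a product of $a$ vectors of $F_1$ and $f \in \ext W'$. Consider any non-empty $S \subseteq \{2,\ldots,s\}$. Then $F_{S \cup \{1\}} = F_1 \oplus \pi(F_S)$, and $y \wedge f \in I_{S \cup \{1\}}^{w_S + m_1 - 1}$ by \eqref{eq:contained}. Expanding $f$ in a basis of $W'$ that contains a basis of $\pi(F_S)$, we obtain
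\[
f \in (\pi(F_S))^{w_S + m_1 - 1 - a} \subseteq (\pi(F_S))^{w_S},
\]
where parentheses denote ideals of $\ext W'$. Now apply Lemma~\ref{lem:product} to the list of subspaces in which $\pi(F_i)$ occurs $m_i$ times, for $i = 2,\ldots,s$. A sublist involving precisely the indices in $S$ has at most $w_S$ members. Hence $f \in \prod_{i \ge 2} (\pi(F_i))^{m_i}$. Each vector of $\pi(F_i)$ is congruent modulo $F_1$ to a vector of $F_i$, and so $f \in I_1 + J$. It follows that $y \wedge f \in I_1^{a+1} + J$. Passing to the components in $T$ gives \eqref{eq:step}.
\end{proof}

\begin{example}
(i) For $\lambda = (d,\ldots,d)$, one has $\Ec_\lambda = \Oc(d)$ and $b_\lambda(\ell) = d \ell$. On $\PP^n$ we recover the theorem of Nagel and Trok. On $\Gr(k,V)$, a fat point scheme imposes independent conditions on $\Oc(d)$ if, for every subspace $U$ with $\dim U > k$, the multiplicities of the $k$-planes in $U$ add up to at most $d (\dim U - k) + 1$.

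(ii) For the bundle $(\Sym^a \Qc)(d)$ on $\PP^n$, proper subspaces are subject to the inequalities in (i), whereas the total weight may be as large as $dn + a + 1$.
\end{example}

None of the inequalities in Theorem~\ref{thm:segre} can be relaxed on $\PP^n$.

\begin{proposition}
\label{prop:rnc}
Let $X \subset \PP^n$ be a fat point scheme, and let $L$ be a subspace of dimension $\ell \ge 1$ that is overweight for $\lambda$. If the points of $X_L$ lie on a rational normal curve $\Gamma$ of $L$, then $X$ does not impose independent conditions on $\Ec_\lambda$.
\end{proposition}

\begin{proof}
On $\Gamma \cong \PP^1$ one has $\Qc|_\Gamma \cong \Oc_{\PP^1}^{n-\ell} \oplus \Oc_{\PP^1}(1)^{\ell}$. Thus, the highest weight space of $\Ec_\lambda|_\Gamma$ is a direct summand isomorphic to $\Oc_{\PP^1}(b_\lambda(\ell))$. If $X$ imposed independent conditions on $\Ec_\lambda$, then the divisor $X \cap \Gamma$ would do so on this summand. This is impossible because its degree is $w_L > b_\lambda(\ell) + 1$.
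\end{proof}


\section{Arbitrary Weights}

We now drop all assumptions on the weights and establish our main result. Throughout this section $K$ has characteristic zero. Fix $\lambda$ and, for a fat point scheme $Z \subset G$, abbreviate
\[
H(Z) = H^1(\Ic_Z \otimes \Ec_\lambda) = \coker \big( N \to H^0(\Ec_\lambda|_Z) \big).
\]
In particular, $H(\emptyset) = 0$. For $Z' \subseteq Z$ there is a restriction map $H(Z) \to H(Z')$. In accordance with Section 2, a set $S \subseteq [s]$ is \emph{closed} if it contains every $i$ with $U_i \subseteq U_S$, and inverse limits are taken over the closed sets $S \neq [s]$.

\begin{proposition}
\label{prop:key}
Let $X \neq \emptyset$ be a fat point scheme. If the flat spanned by all points of $X$ is not overweight, then $H(X) \to \varprojlim H(X_S)$ is bijective.
\end{proposition}

\begin{proof}
If $s = 1$, then the assumption says $m_1 = 1$, and both sides are zero. Let $s \ge 2$. Put $w = w_{[s]}$, \ $U = U_{[s]}$, and $\ell = \dim U - k$. Then $D \ge b_\lambda(\ell) \ge w - 1 \ge 1$.

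Denote by $N_i \subseteq N$ the space of sections that vanish on $m_i P_i$, and let $H'_S$ be the cokernel of $N \to \bigoplus_{i \in S} N/N_i$. There are exact sequences
\[
0 \to H'_S \to H(X_S) \to \bigoplus_{i \in S} H(m_i P_i) \to 0,
\]
compatible with restriction. Since the one-element sets are closed and different from $[s]$, the inverse limit of the right-hand terms is $\bigoplus_{i \in [s]} H(m_i P_i)$. Inverse limits are left exact. By the snake lemma, it thus suffices to show that $H'_{[s]} \to \varprojlim H'_S$ is bijective.

To this end, put $W = V^{\oplus D}$ and $F_i = U_i^{\oplus D}$, and consider the modules $C_S$ over $B = \Sym W$. Choose a decomposition $V = U \oplus V'$, so that
\[
B = \Sym (U^{\oplus D}) \otimes \Sym ((V')^{\oplus D}).
\]
Each $C_S$ is the tensor product of the corresponding module over the first factor with the second factor. Hence Proposition~\ref{prop:limit} shows that
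\begin{equation}
\label{eq:bijective}
C \to \varprojlim C_S \quad \text{ is bijective in all $U$-degrees } j \ge w-1.
\end{equation}

The component of $B$ of multidegree $(1,\ldots,1)$ is $V^{\otimes D}$. Projecting onto it and then applying $e$ defines a $K$-linear idempotent $\varepsilon : B \to B$ with image $N$. It preserves the grading induced by any decomposition of $V$, and so it preserves the $U$-degree and the ideals $I_i^{m_i}$. Therefore $\varepsilon$ acts on all $C_S$, compatibly with restriction. Lemma~\ref{lem:order} gives $N \cap I_i^{m_i} = N_i$, whence $\varepsilon C_S = H'_S$. By Lemma~\ref{lem:tensor}(a), the space $N$ is concentrated in $U$-degrees at least $b_\lambda(\ell) \ge w-1$. The same is then true for $H'_S$, and we conclude by applying $\varepsilon$ to \eqref{eq:bijective}.
\end{proof}

\begin{theorem}
\label{thm:glue}
Assume $K$ has characteristic zero. Let $X \subset G$ be any fat point scheme, and let $\lambda$ be any partition with at most $n$ parts. Let $L_1,\ldots,L_q$ be flats such that each overweight flat spanned by points of $X$ is contained in one of them. Then the sequence
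\[
0 \to H(X) \to \bigoplus_{a} H(X_{L_a}) \to \bigoplus_{a<b} H(X_{L_a \cap L_b}),
\]
given by restrictions and their differences, is exact.
\end{theorem}

\begin{proof}
We use induction on $s$, the case $s = 0$ being trivial. The sets $S_a = \{i \mid P_i \in L_a\}$ are closed. Let $h_a \in H(X_{S_a})$ be classes such that $h_a$ and $h_b$ agree on $X_{S_a \cap S_b}$ for all $a, b$. We have to show that precisely one $h \in H(X)$ restricts to all $h_a$. This is clear if some $S_a$ equals $[s]$. Otherwise, the flat spanned by all points of $X$ is not contained in any $L_a$, and so it is not overweight.

Let $S \neq [s]$ be closed. A flat spanned by points of $X_S$ has the same weight with respect to $X_S$ and $X$. Thus, the induction hypothesis applies to $X_S$ and $L_1,\ldots,L_q$. It gives a unique class $h_S \in H(X_S)$ that agrees with $h_a$ on $X_{S \cap S_a}$ for all $a$. By uniqueness, the classes $h_S$ are compatible with restriction, and $h_{S_a} = h_a$. For the same reason, a class $h \in H(X)$ restricts to all $h_a$ if and only if it restricts to all $h_S$. By Proposition~\ref{prop:key}, there is precisely one such class.
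\end{proof}

\begin{corollary}
\label{cor:local}
Let $X$ be a fat point scheme in characteristic zero.
\begin{itemize}
\item[(a)] A section of $\Ec_\lambda|_X$ extends to $G$ if and only if its restriction to $X_L$ extends to $G$ for every overweight flat $L$.
\item[(b)] If $L_1,\ldots,L_q$ are as in Theorem~\ref{thm:glue} and all schemes $X_{L_a \cap L_b}$ with $a<b$ impose independent conditions on $\Ec_\lambda$, then $\dim H(X) = \sum_a \dim H(X_{L_a})$.
\item[(c)] If $X \subset \PP^n$ and $r(X) \ge 1$, then there is a subspace $L$, possibly a point, with
\[
r(X_L) = r(X) \quad \text{ and } \quad w_L \ge (r(X) - 1) \cdot \dim L + 2.
\]
\end{itemize}
\end{corollary}

\begin{proof}
Parts (a) and (b) are immediate. For (c), apply the theorem to $\Oc(d)$ with $d = r(X) - 1$. It provides an overweight subspace $L$ with $H^1(\Ic_{X_L}(d)) \neq 0$. Thus $r(X_L) \ge r(X)$, and equality holds because $X_L \subseteq X$.
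\end{proof}

\begin{remark}
\label{rem:threshold}
Let $\lambda_n \ge 1$, and let $X$ consist of $b_\lambda(\ell) + 2$ reduced points on a rational normal curve of an $\ell$-dimensional subspace $L \subseteq \PP^n$. No proper subspace of $L$ is overweight, and $L$ exceeds the threshold by just one. Nevertheless, $H(X) \neq 0$ by Proposition~\ref{prop:rnc}. Thus, the threshold in Theorem~\ref{thm:glue} is optimal for each $\ell \ge 1$.
\end{remark}


\section{Syzygies}

Finally, we apply the above results to the minimal free resolution of a fat point scheme $X \subset \PP^n$. For $1 \le p \le n$ and $d \ge 1$, put
\[
K_{p,d}(X) = [\Tor_p^R(R/I_X, K)]_{p+d}.
\]
The dimension of this space is the graded Betti number $\beta_{p,p+d}(R/I_X)$, and $t_p(X)$ is the top degree of $\Tor_p^R(R/I_X,K)$. The relevant bundle is
\[
\Omega^p(p+d) = (\ext^{n-p} \Qc)(d-1) = \Ec_\lambda,
\]
where $\lambda$ has $n-p$ parts equal to $d$ and $p$ parts equal to $d-1$. For this partition,
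\begin{equation}
\label{eq:capacity}
b_\lambda(\ell) = d \ell - \min\{p, \ell\}.
\end{equation}
By Bott's formula, $H^1(\Omega^p(p+d)) = 0$ over any field. We recall the standard link to syzygies (see \cite{GL}).

\begin{lemma}
\label{lem:koszul}
There is an exact sequence, compatible with passing to subschemes of $X$,
\[
0 \to K_{p,d}(X) \to H^1(\Ic_X \otimes \Omega^p(p+d)) \to \ext^p [R]_1 \otimes H^1(\Ic_X(d)).
\]
\end{lemma}

\begin{proof}
All terms vanish if $X$ is empty. Otherwise, $K_{p,d}(X) = [\Tor_{p-1}^R(I_X,K)]_{p+d}$ is the homology of the Koszul complex of $I_X$ at $\ext^{p-1} [R]_1 \otimes [I_X]_{d+1}$. The cycles at this spot are the sections of $\Ic_X \otimes \Omega^{p-1}(p+d)$, and the boundaries are the image of $\ext^p [R]_1 \otimes [I_X]_d$. Now tensor the sequence
\[
0 \to \Omega^p(p) \to \ext^p [R]_1 \otimes \Oc \to \Omega^{p-1}(p) \to 0
\]
with $\Ic_X(d)$ and take cohomology.
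\end{proof}

Recall the number $\seg_p X$ from \eqref{eq:segp}.

\begin{theorem}
\label{thm:syz}
Over any field, every fat point scheme $\emptyset \neq X \subset \PP^n$ satisfies
\[
t_p(X) \le p - 1 + \seg_p X \quad \text{ for } p = 1,\ldots,n.
\]
In particular, $I_X$ is generated in degrees at most $\max \{ \lceil w_L / \dim L \rceil \mid \dim L \ge 1\}$.
\end{theorem}

\begin{proof}
Let $d \ge \seg_p X$. Then $d \ge 1$, and by \eqref{eq:capacity} Theorem~\ref{thm:segre} applies to $\Omega^p(p+d)$. It gives $H^1(\Ic_X \otimes \Omega^p(p+d)) = 0$. Hence $K_{p,d}(X) = 0$ by Lemma~\ref{lem:koszul}.
\end{proof}

One has $\seg X \le \seg_1 X \le \cdots \le \seg_n X = \seg X + 1$ and $t_n(X) = n + r(X)$. Thus, Segre's bound locates the last row of the Betti table that can be non-zero, and Theorem~\ref{thm:syz} says at which step this row can begin. The next result concerns all rows.

\begin{theorem}
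\label{thm:glue syz}
Assume $K$ has characteristic zero, and let $X \subset \PP^n$ be any fat point scheme. Let $L_1,\ldots,L_q$ be subspaces such that each subspace $L$ that is spanned by points of $X$ and satisfies
\begin{equation}
\label{eq:heavy}
w_L \ge d \cdot \dim L + 2 - \min\{p, \dim L\}
\end{equation}
is contained in one of them. Then there is an exact sequence
\[
0 \to K_{p,d}(X) \to \bigoplus_a K_{p,d}(X_{L_a}) \to \bigoplus_{a<b} K_{p,d}(X_{L_a \cap L_b}).
\]
\end{theorem}

\begin{proof}
A subspace that is overweight for $\Omega^p(p+d)$ or for $\Oc(d)$ satisfies \eqref{eq:heavy}. So Theorem~\ref{thm:glue} applies to both bundles with the given $L_a$. The right-hand map in Lemma~\ref{lem:koszul} induces a morphism between two left exact sequences. Its kernel is left exact as well, and it is the asserted sequence.
\end{proof}

Let us say that $X$ has \emph{Property $N_{d,p}$} if $r(X) \le d$ and $t_i(X) \le d + i - 1$ for $i = 1,\ldots,p$. For $d = 2$, this is Property $N_p$ of Green and Lazarsfeld.

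\begin{corollary}
\label{cor:green}
If a fat point scheme $X$ fails $N_{d,p}$, then some subspace of positive dimension satisfies \eqref{eq:heavy}. In characteristic zero, there is a subspace $L$, possibly a point, that satisfies \eqref{eq:heavy} and such that $X_L$ fails $N_{d,p}$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorems~\ref{thm:segre} and \ref{thm:syz}. For the second, note that $H^1(\Ic_X(d)) \neq 0$ or $K_{i,j}(X) \neq 0$ for some $i \le p$ and $j \ge d$. By Theorem~\ref{thm:glue} or \ref{thm:glue syz}, the same group is non-zero for some $X_L$, where $w_L \ge d \cdot \dim L + 2$ or $w_L \ge j \cdot \dim L + 2 - \min\{i, \dim L\}$, respectively. Both inequalities imply \eqref{eq:heavy}.
\end{proof}

If $X$ consists of $2n+1-p$ reduced points and $d = 2$, this is the statement conjectured by Green and Lazarsfeld and proved in \cite{G}.

As with Segre's bound, equality in Theorem~\ref{thm:syz} is forced by rational normal curves.

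\begin{corollary}
\label{cor:sharp}
Suppose that each of the maxima defining $\seg X$ and $\seg_p X$ is attained at some subspace $L$ such that the points of $X_L$ lie on a rational normal curve of $L$. Then $t_p(X) = p - 1 + \seg_p X$.
\end{corollary}

\begin{proof}
Put $d = \seg_p X - 1$, and assume $t_p(X) \le d + p - 1$. Since $R/I_X$ is Cohen-Macaulay, one has $t_1(X) < \cdots < t_n(X)$. Thus $1 \le t_1(X) \le d$, and the forms in $[I_X]_d$ do not all vanish on a curve. Applying this to the curve belonging to $\seg X$, we get $w_L \le d \cdot \dim L$ for its span $L$. Hence $\seg X \le d$, and so $H^1(\Ic_X(d)) = 0$. Lemma~\ref{lem:koszul} now gives $K_{p,d}(X) = H^1(\Ic_X \otimes \Omega^p(p+d))$. As $\seg_p X > d$, this group is non-zero by Proposition~\ref{prop:rnc}, a contradiction.
\end{proof}

Our method also describes the equations of $X$. For reduced points in linearly general position, compare \cite{JP}.

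\begin{proposition}
Assume $K$ has characteristic zero. If $d \ge \seg_1 X$, then $[I_X]_d$ is spanned by products of linear forms.
\end{proposition}

\begin{proof}
Take $\lambda = (d,\ldots,d)$, so that $T = (\ext^n V)^{\otimes d}$ and $T \to H^0(\Oc(d))$ is the multiplication of linear forms. We use the notation of the proof of Theorem~\ref{thm:segre}. By Lemma~\ref{lem:order}, a form in $[I_X]_d$ is the image of some $\sigma \in N \subseteq T$ that lies in all ideals $I_i^{m_i}$. If $|S| \ge 2$, then $\sigma \in I_S^{w_S}$ by Lemma~\ref{lem:tensor}(a) and the assumption on $d$. Applying Lemma~\ref{lem:product}, with each $F_i$ repeated $m_i$ times, we get $\sigma \in T \cap \prod I_i^{m_i}$. This space is spanned by those tensor products of $d$ decomposable $n$-vectors that it contains. They map to products of linear forms, which lie in $I_X$ by Lemma~\ref{lem:tensor}(b).
\end{proof}

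We close with two situations in which the results become completely explicit.

\begin{example}
(i) Let $s \ge 2$ points be in linearly general position, with multiplicities $m_1 \ge \cdots \ge m_s$. A proper subspace of dimension $\ell$ has weight at most $m_1 + \ell m_2$. Hence Theorem~\ref{thm:syz} reads
\[
t_p(X) \le p - 1 + \max \left\{ m_1 + m_2, \; \left\lceil \frac{p - 1 + \sum_{i=1}^s m_i}{n} \right\rceil \right\}.
\]
For $p = n$, this is the bound of \cite{CTV}. If the points lie on a rational normal curve, then equality holds for all $p$ by Corollary~\ref{cor:sharp}.

(ii) Let $K$ have characteristic zero and $s \ge 2$. Suppose that $m_i \le d$ for all $i$ and that no subspace of dimension at least two that is spanned by points of $X$ satisfies \eqref{eq:heavy}. Apply Theorem~\ref{thm:glue syz} to the lines $L_1,\ldots,L_q$ through two or more of the points. The ideal of $m_i P_i$ has a linear resolution, so $K_{p,d}(m_i P_i) = 0$. It follows that
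\[
\beta_{p,p+d}(R/I_X) = \sum_{a=1}^q \beta_{p,p+d}(R/I_{X_{L_a}}).
\]
If, in addition, $X$ is reduced and no $d+2$ of its points are collinear, then each $X_{L_a}$ is a complete intersection of $n-1$ linear forms and one form of degree at most $d+1$. Thus, $\beta_{p,p+d}(R/I_X)$ is $\binom{n-1}{p-1}$ times the number of lines that contain $d+1$ points of $X$.
\end{example}


\end{document}
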